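\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Generic autoequivalences are pseudo-Anosov]{Generic autoequivalences of Calabi--Yau categories with spherical generators are pseudo-Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Calabi--Yau categories of dimension at least two that are generated by a connected configuration of spherical objects. Examples are the categories associated with arbitrary trees and the derived categories of K3 surfaces and strict Calabi--Yau manifolds. We prove that a long random product of spherical twists is pseudo-Anosov with probability tending to one. For a smooth category, arbitrary autoequivalences may also occur in the product.

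These generic autoequivalences share the main dynamical properties of pseudo-Anosov surface maps. They have stable and unstable invariant measures, which determine the exact asymptotics of every morphism space and every mass. They act with north--south dynamics on a compact space containing the mass functions of all stability conditions. Moreover, any nonzero object generates the category together with a high iterate of any other.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}
A mapping class $\phi$ of a closed hyperbolic surface that is neither periodic nor reducible is pseudo-Anosov. It has a stretch factor $\lambda>1$ and two invariant measured foliations $\mathcal F^s$ and $\mathcal F^u$. The following facts are classical \cite{Thu,FLP}.

\begin{property}\label{P1}
With a suitable normalization, all essential simple closed curves $\alpha,\beta$ satisfy
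\[\lim_{n\to\infty}\lambda^{-n}\,i(\phi^n\alpha,\beta)=i(\alpha,\mathcal F^s)\,i(\mathcal F^u,\beta)>0.\]
\end{property}

\begin{property}\label{P2}
On Thurston's compactification of Teichm\"uller space, $\phi$ has north--south dynamics with source $[\mathcal F^s]$ and sink $[\mathcal F^u]$.
\end{property}

\begin{property}\label{P3}
The curves $\phi^n\alpha$ and $\beta$ fill the surface for all large $n$.
\end{property}

Rivin \cite{Riv} and Maher \cite{Mah} showed that this behavior is the typical one.

\begin{property}\label{P4}
A random walk on the mapping class group is pseudo-Anosov at time $n$ with probability tending to one.
\end{property}

Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} proposed to study autoequivalences of triangulated categories by analogy with mapping classes. Table \ref{tab} lists the part of the analogy that we use.

\begin{table}[h]
\caption{Surfaces and triangulated categories}\label{tab}
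\begin{tabular}{c|c}
closed curves & objects\\
simple closed curves, Dehn twists & spherical objects, spherical twists\\
intersection number & $\hom(E,F)=\sum_i\dim\Hom(E,F[i])$\\
length in a flat metric & mass $m_\sigma$ for a stability condition $\sigma$\\
geodesic currents & rank functions\\
filling & split-generating
\end{tabular}
\end{table}

Fan, Filip, Haiden, Katzarkov and Liu \cite{FFHKL} asked which properties a generic autoequivalence has. As a candidate, they called $\Phi$ \emph{pseudo-Anosov} if the masses $m_\sigma(\Phi^nE)$ of all nonzero objects $E$ grow at one exponential rate $\lambda>1$. Following Bae and Lee \cite{BL}, the problem has two parts.
\begin{enumerate}
\item[Question 1.] \emph{Which autoequivalences play the role of the generic mapping classes?}
\item[Question 2.] \emph{How much of the theory of pseudo-Anosov maps holds for them?}
\end{enumerate}

The earlier answers concern special autoequivalences or special categories. The examples of \cite{FFHKL} on the $A_2$ quiver and the quintic threefold are shown there to be weak pseudo-Anosov, meaning that objects of class zero are left out. Bae and Lee \cite{BL} proved that Penner's construction gives pseudo-Anosov autoequivalences of the Calabi--Yau categories of trees. Kano \cite{Kan} treated autoequivalences that come from sign-stable mutation loops. Bapat, Deopurkar and Licata \cite{BDL} proposed a Thurston compactification of the space of stability conditions and described it in types $A_2$ and $\widehat A_1$. Heng \cite{Hen} obtained a Nielsen--Thurston classification in rank two. For recent entropy bounds on Dynkin configurations, see \cite{GWX}.

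In this paper we prove analogues of all four properties for a large class of categories, without using a combinatorial model. A \emph{rank function} \cite{CL} is a nonnegative function on objects that is invariant under shifts, additive on direct sums and subadditive on exact triangles. The functions $\hom(F,-)$ and $m_\sigma$ are examples.

\begin{definition}\label{def full}
An autoequivalence $\Phi$ is \textbf{fully pseudo-Anosov} if there are a number $\lambda>1$ and rank functions $\mu^s,\mu^u$, both positive on all nonzero objects, such that the following hold.
\begin{enumerate}
\item[(F1)] For all objects $E$ and $F$,
\[\lim_{n\to\infty}\lambda^{-n}\hom(\Phi^nE,F)=\mu^s(E)\,\mu^u(F).\]
\item[(F2)] For every rank function $\rho$ there are $c,c'\ge0$ such that, for all $E$,
\[\lim_{n\to\infty}\lambda^{-n}\rho(\Phi^nE)=c\,\mu^s(E),\qquad \lim_{n\to\infty}\lambda^{-n}\rho(\Phi^{-n}E)=c'\mu^u(E).\]
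Here $c>0$ unless $\rho$ is a multiple of $\mu^u$, and $c'>0$ unless $\rho$ is a multiple of $\mu^s$.
\item[(F3)] If $E,F\ne0$, then $\Phi^nE\oplus F$ is a split-generator for all large $n$.
\item[(F4)] The categorical entropy $h_0(\Phi)$ equals $\log\lambda$.
\end{enumerate}
\end{definition}

Conditions (F1)--(F3) correspond to Properties \ref{P1}--\ref{P3}, and the definition does not require a stability condition. A fully pseudo-Anosov autoequivalence is pseudo-Anosov in the sense of \cite{FFHKL} for \emph{every} stability condition. None of its nontrivial powers preserves a proper nonzero thick subcategory. See Proposition \ref{prop stab}.

Let $\D$ be a proper $N$-Calabi--Yau category with $N\ge2$. Assume that it is split-generated by a connected configuration of spherical objects $P_1,\dots,P_r$ with $r\ge2$. Let $\Aut'(\D)$ be the group of all autoequivalences if $\D$ is smooth. Otherwise let it be the group generated by the shift and all spherical twists. The precise setting is given in Section \ref{sub setting}. Our main result is the following.

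\begin{thm}[= Theorem \ref{thm generic}]\label{intro generic}
Let $\Gamma\subset\Aut'(\D)$ be a countable subgroup that contains a nontrivial power of the twist along each $P_i$. Let $\nu$ be a probability measure whose support generates $\Gamma$ as a semigroup. Then a product of $n$ independent $\nu$-distributed elements is fully pseudo-Anosov with probability tending to one as $n\to\infty$.
\end{thm}

The theorem applies to the categories studied in \cite{BL}, for every tree with at least one edge. It also applies to $D^b(X)$ for every projective K3 surface and every strict Calabi--Yau manifold $X$ of dimension at least two. It has the following consequence for subgroups.

\begin{cor}[= Corollary \ref{cor dichotomy}]\label{intro dichotomy}
Let $\Gamma\subset\Aut'(\D)$ be a countable subgroup that contains a nontrivial power of some spherical twist. Then either $\Gamma$ preserves a proper nonzero thick subcategory, or the conclusion of Theorem \ref{intro generic} holds for $\Gamma$.
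\end{cor}

The key step is a categorical version of a theorem of Fathi \cite{Fat} on Dehn twists.

\begin{thm}[= Theorem \ref{thm Fathi}]\label{intro Fathi}
Let $g\in\Aut'(\D)$. Let $S$ be a spherical object such that $\hom(S,gS)\neq0$ and the objects $g^iS$, $i\in\Z$, split-generate $\D$. Then $\tau_S^kg$ is fully pseudo-Anosov for all $k$ outside an interval of at most $31$ integers.
\end{thm}

\subsection{Further directions}
We do not classify all autoequivalences. Our criterion requires a definite amount of twisting, so it does not cover every Penner type word of \cite{BL}. It is natural to ask whether every autoequivalence of positive entropy without invariant thick subcategories is fully pseudo-Anosov. We also do not address the arithmetic nature of $\lambda$, the rate of convergence in Theorem \ref{intro generic}, or whether the translation length on the space of stability conditions is attained.

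Section \ref{sec setting} fixes the setting and explains the main idea. Section \ref{sec twisting} introduces twisting numbers around a spherical object. Theorem \ref{intro Fathi} is proved in Section \ref{sec criterion}, and Theorem \ref{intro generic} in Section \ref{sec generic}. Section \ref{sec examples} gives explicit examples.

\section{Settings and the main idea}\label{sec setting}

\subsection{Setting}\label{sub setting}
Let $\Bbbk$ be a field and let $N\ge2$. Let $\D$ be the homotopy category of a small pretriangulated dg category over $\Bbbk$. We assume that $\D$ is idempotent complete, that $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$ is always finite dimensional, and that $[N]$ is a Serre functor. Thus composition followed by a trace $\Hom^N(X,X)\to\Bbbk$ is a perfect pairing between $\Hom^*(Y,X)$ and $\Hom^*(X,Y)$. In particular $\hom(X,Y)=\hom(Y,X)$.

Autoequivalences are understood to come from the enhancement. We call $\D$ \emph{smooth} if the enhancement is homologically smooth. We write $\langle A_1,A_2,\dots\rangle$ for the thick subcategory generated by the $A_i$.

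An object $S$ is \emph{spherical} if $\Hom^*(S,S)\cong\Bbbk\oplus\Bbbk[-N]$. Its twist $\tau_S$ is an autoequivalence \cite{ST}, and there are exact triangles
\begin{equation}\label{eq twist}
\Hom^*(S,X)\otimes S\to X\xrightarrow{\ \eta\ }\tau_SX,\qquad
\tau_S^{-1}X\to X\to\Hom^*(X,S)^\vee\otimes S,
\end{equation}
given by evaluation and coevaluation. We have $\tau_SS\cong S[1-N]$, and $\tau_SX\cong X$ if $\hom(S,X)=0$. Also $g\tau_Sg^{-1}\cong\tau_{gS}$ for every autoequivalence $g$.

\begin{definition}
Two spherical objects \textbf{cross} if $\hom$ between them is nonzero and they are not isomorphic up to shift. A finite set of spherical objects is a \textbf{connected configuration} if the graph defined by crossing is connected.
\end{definition}

Throughout the paper, $\D=\langle P_1,\dots,P_r\rangle$ for a connected configuration with $r\geq 2$. We put $G=\bigoplus_iP_i$.

\subsection{Rank functions and stability conditions}
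The \emph{complexity} $\delta(X)$ is the least $k$ such that $X$ is a summand of an iterated extension of $k$ shifts of $G$. It is subadditive on triangles, and $h_0(\Phi)=\lim\frac1n\log\delta(\Phi^nG)$ by definition \cite{DHKK}. Every rank function satisfies
\begin{equation}\label{eq rho delta}
\rho(X)\le\delta(X)\rho(G).
\end{equation}
Hence the set $\PP(\D)$ of rank functions with $\rho(G)=1$ is compact for pointwise convergence. It is the space of nonzero rank functions up to scale. Similarly, if $E\in\langle A_1,\dots,A_p\rangle$, then there is a constant $C$ such that
\begin{equation}\label{eq thick}
f(E)\le C\sum_i f(A_i)
\end{equation}
whenever $f$ is a rank function or $f=\delta\circ g$ for an autoequivalence $g$.

The restriction to $\Aut'(\D)$ is needed only for the first part of the next lemma.

\begin{lem}\label{lem basic}
\mbox{}
\begin{enumerate}
\item For each $g\in\Aut'(\D)$ there is $C$ such that $\delta(gX)\le\delta(X)+C\hom(G,X)$ for all $X$.
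\item Let $g$ be an autoequivalence, let $S$ be spherical and let $p\ge0$. Then $\langle S,gS,\dots,g^pS\rangle$ does not change when $g$ is replaced by $\tau_S^kg$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{eq rho delta}, $\hom(G,gX)\le\delta(g^{-1}G)\hom(G,X)$. So the property passes to compositions. It holds for shifts, and for $\tau_S^{\pm1}$ by \eqref{eq twist}.

If $\D$ is smooth, the identity functor is a summand of a finite iterated extension of shifts of $\mathrm{RHom}(G,-)\otimes G$. Therefore $\delta(X)\le C\hom(G,X)$ for all $X$, as in \cite{DHKK}. Apply this to $gX$.

(2) We have $\langle S,\tau_S^kX\rangle=\langle S,X\rangle$ by \eqref{eq twist}. The claim follows by induction on $p$.
\end{proof}

Stability conditions are required to have the support property, as in \cite{FFHKL,BL}. Then $m_\sigma$ is bounded below by a positive constant on nonzero objects. It is a rank function by \cite[Proposition 3.3]{Ike}. We write $\phi_\sigma^\pm$ for the maximal and minimal phases.

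\begin{prop}\label{prop stab}
Let $\Phi$ be fully pseudo-Anosov. Then no nontrivial power of $\Phi$ preserves a thick subcategory other than $0$ and $\D$. For every stability condition $\sigma$ the following hold.
\begin{enumerate}
\item There is $c_\sigma>0$ such that $\lambda^{-n}m_\sigma(\Phi^nE)\to c_\sigma\mu^s(E)$ for all $E$. So $\Phi$ is pseudo-Anosov in the sense of \cite{FFHKL}, with stretch factor $\lambda$.
\item In $\PP(\D)$ we have $[m_{\Phi^n\sigma}]\to[\mu^u]$ and $[m_{\Phi^{-n}\sigma}]\to[\mu^s]$.
\item Both $\limsup\frac1n\phi^+_\sigma(\Phi^nE)$ and $\liminf\frac1n\phi_\sigma^-(\Phi^nE)$ are independent of $E\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion is (F3) with $E=F$. By (F1), $\mu^s\circ\Phi=\lambda\mu^s$ and $\mu^u\circ\Phi=\lambda^{-1}\mu^u$. So $\mu^s$ and $\mu^u$ take arbitrarily small positive values, and $m_\sigma$ is a multiple of neither. Now (F2) gives (1) and (2), since $m_{\Phi^n\sigma}=m_\sigma\circ\Phi^{-n}$.

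For (3), the objects whose upper limit is at most a given number form a $\Phi$-invariant thick subcategory. So do the objects whose lower limit is at least a given number.
\end{proof}

Statement (3) says that the phase filtrations of \cite{BL} have one step. This is the condition behind their notion of strong pseudo-Anosov. Their definition also prescribes bounds on the two limits, which are not invariant under composing $\Phi$ with a shift, and we make no claim about those.

\subsection{The main idea}
Two curves that cross a simple closed curve $\gamma$ have a relative twisting number around $\gamma$ \cite{MM}. If this number is large, then undoing one Dehn twist lowers their intersection number by exactly the product of their intersection numbers with $\gamma$. Moreover, $\gamma$ can be recovered from the two curves by surgery. Behrstock's inequality \cite{Beh} controls twisting around different curves.

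For spherical twists, the linear growth of $\hom(X,\tau_S^kY)$ in $k$ is due to Keating \cite{Kea}; see also \cite{Vol,BK}. We refine it by recording which linear maps $\Hom^*(S,X)\to\Hom^*(S,Y)$ are induced by morphisms $X\to\tau_S^kY$. These spaces of maps behave like the leading coefficients of meromorphic functions with a pole of order $k$ on an elliptic curve. They give twisting numbers, a surgery lemma and a Behrstock inequality. The last two hold even for objects that are not spherical.

Suppose that $\Phi^{-1}S$ and $\Phi S$ are strongly twisted around $S$. We remove one twist from each factor of $\Phi^n$ in turn. This gives a renewal equation for $\hom(S,\Phi^nE)$, and an approximate one for $\rho(\Phi^nE)$ where $\rho$ is any rank function. Solving them gives Definition \ref{def full}. An equation of the same shape appears in Fan's computation of the entropy of one particular autoequivalence \cite{Fan}.

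\section{Twisting around a spherical object}\label{sec twisting}
In Sections \ref{sub leading}--\ref{sub surgery} we fix a spherical object $S$ and write $\tau=\tau_S$.

\subsection{Leading coefficients}\label{sub leading}
Put $\ov X=\Hom^*(S,X)$. Each $f\in\Hom^*(X,Y)$ induces a linear map $\ov f\colon\ov X\to\ov Y$. A fixed isomorphism $\tau S\cong S[1-N]$ gives natural isomorphisms $\ov{\tau^jX}\cong\ov X[j(1-N)]$. We use them to identify the underlying vector spaces.

\begin{definition}
For $j\in\Z$, let $B_j(X,Y)\subset\Hom_\Bbbk(\ov X,\ov Y)$ be the image of $\Hom^*(X,\tau^jY)$ under $f\mapsto\ov f$. We call $B_j(X,Y)$ \textbf{full} if it equals $\Hom_\Bbbk(\ov X,\ov Y)$.
\end{definition}

By naturality, $B_j(X,\tau Y)=B_{j+1}(X,Y)=B_j(\tau^{-1}X,Y)$ and
\begin{equation}\label{eq comp}
B_l(Y,Z)\circ B_j(X,Y)\subset B_{j+l}(X,Z).
\end{equation}

\begin{lem}\label{lem increment}
Let $a=\dim\ov X$ and $b=\dim\ov Y$. Then
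\begin{gather}
\hom(X,\tau^jY)-\hom(X,\tau^{j-1}Y)=2\dim B_j(X,Y)-ab,\label{eq incr}\\
\dim B_j(X,Y)+\dim B_{1-j}(Y,X)=ab.\label{eq dual}
\end{gather}
\end{lem}
\begin{proof}
Put $Y'=\tau^jY$, and apply $\Hom^*(X,-)$ to the second triangle in \eqref{eq twist} for $Y'$. We get a map
\[\Hom^*(X,Y')\to\Hom_\Bbbk\big(\Hom^*(Y',S),\Hom^*(X,S)\big)\]
whose target has dimension $ab$. A homogeneous $f$ lies in the kernel if and only if $gf=0$ for all $g\in\Hom^*(Y',S)$. By Serre duality, this holds if and only if $fh=0$ for all $h\in\Hom^*(S,X)$. So the map has rank $\beta=\dim B_j(X,Y)$. The long exact sequence gives
\[\hom(X,\tau^{-1}Y')=(\hom(X,Y')-\beta)+(ab-\beta),\]
which is \eqref{eq incr}. Since $\hom(Y,\tau^{-j}X)=\hom(X,\tau^jY)$, adding \eqref{eq incr} for $(X,Y,j)$ and for $(Y,X,1-j)$ gives \eqref{eq dual}.
\end{proof}

\begin{lem}\label{lem gap}
Let $Y$ be a spherical object that crosses $S$. Then $B_j(Y,Y)$ is zero for $j\le-1$ and full for $j\ge2$.
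\end{lem}
\begin{proof}
Write $B_j=B_j(Y,Y)$ and $b=\dim\ov Y$. By \eqref{eq dual}, it suffices to prove the vanishing.

Let $z$ span $\Hom^N(Y,Y)$. Suppose that $zf\ne0$ for a homogeneous $f\in\ov Y$. By Serre duality there is a homogeneous $g\in\Hom^*(Y,S)$ with $zfg\neq0$. Then $fg$ is a nonzero scalar, so $Y$ is a summand of a shift of $S$. This is impossible since $Y$ crosses $S$. Hence $\ov z=0$ and $B_0=\Bbbk\cdot\mathrm{id}$. By \eqref{eq dual}, $B_1$ has codimension one in $\End(\ov Y)$.

Suppose that $b\ge2$ and that $0\ne\varphi\in B_{-j}$ with $j\ge1$. Then $B_1\varphi\subset B_{1-j}$ has dimension at least $b\cdot\operatorname{rank}\varphi-1\ge1$. By descending we may assume that $j=1$. Then $B_1\varphi=\Bbbk\cdot\mathrm{id}$. So $\varphi$ is invertible and $\dim B_1\varphi=b^2-1>1$, a contradiction.

Now suppose that $b=1$ and that $B_{-j}\ne0$ with $j\ge1$. There is $l\ge1$ with $B_l\ne0$, since otherwise \eqref{eq incr} would make $\hom(Y,\tau^lY)$ negative for large $l$. Put $m=jl$. By \eqref{eq comp}, both $B_m$ and $B_{-m}$ are nonzero. So there are homogeneous morphisms $Y\to\tau^mY\to Y$ whose composite acts nontrivially on $\ov Y$, and the composite is therefore a nonzero scalar. It follows that $\tau^mY\cong Y[d]$ for some $d$. Comparing the graded spaces $\ov{\tau^mY}$ and $\ov Y$ gives $d=m(1-N)<0$.

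Hence the iterate $Y\to\tau^mY$ of $\eta$ is zero. Its cone lies in $\langle S\rangle$, so $Y\in\langle S\rangle$. Since $N\ge2$, the category $\langle S\rangle$ has a bounded $t$-structure whose heart consists of the direct sums of copies of $S$. Let $q\le p$ be the lowest and highest cohomological degrees of $Y$. Then $\Hom^q(S,Y)\neq0$ and $\Hom^{N+p}(S,Y)=\Hom^{-p}(Y,S)^\vee\ne0$. This contradicts $b=1$.
\end{proof}

\subsection{Twisting numbers}

\begin{definition}
Let $X$ and $Y$ be any objects with $\ov X,\ov Y\ne0$. Their \textbf{twisting numbers} around $S$ are
\[t^+_S(X,Y)=\inf\{j\in\Z: B_l(X,Y)\text{ is full for all }l\ge j\},\qquad t_S^-(X,Y)=t_S^+(Y,X).\]
We say that $X$ and $Y$ are \textbf{$c$-close at $S$} if both numbers are at most $c$.
\end{definition}

The value $+\infty$ is allowed. The value $-\infty$ does not occur, since \eqref{eq incr} would then make $\hom(X,\tau^jY)$ negative for $j\ll0$. Also by \eqref{eq incr}, twisting numbers do not change if we shift any of $S,X,Y$, or apply one autoequivalence to all three. One should read $t_S^\eps(X,Y)\ll0$ as saying that $Y$ is obtained from an object close to $X$ by a large power of $\tau^\eps$.

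\begin{lem}\label{lem t}
Let $\ov X,\ov Y,\ov Z\ne0$ and $\eps=\pm1$. Put $a=\dim\ov X$ and $b=\dim\ov Y$.
\begin{enumerate}
\item We have $t_S^\eps(X,Z)\le t_S^\eps(X,Y)+t_S^\eps(Y,Z)$ and $t_S^\eps(X,\tau^kY)=t_S^\eps(X,Y)-\eps k$.
\item If $t_S^\eps(X,Y)\le0$, then $\hom(X,Y)=\hom(X,\tau^{-\eps}Y)+ab$. If $t_S^\eps(X,Y)\le-k$ with $k\ge0$, then $\hom(X,Y)\ge(k+1)ab$.
\item Let $X$ and $Y$ be spherical objects that cross $S$, and let $c\ge1$ be an integer. Then $\min_\eps t_S^\eps(X,\tau^kY)\le-c$ for all $k$ outside an interval of at most $2c+5$ integers.
\item \textup{(Behrstock inequality)} Let $X$ be a spherical object that crosses $S$, and let $Y$ be arbitrary. If $\hom(X,Y)<\hom(X,S)$, then $X$ and $Y$ are $3$-close at $S$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\ov Y\neq 0$, composites of maps $\ov X\to\ov Y\to\ov Z$ span $\Hom_\Bbbk(\ov X,\ov Z)$. So the inequality follows from \eqref{eq comp}. The equality is immediate from the definition.

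(2) The first claim is \eqref{eq incr} with $j=0$. We apply it to $(X,Y)$ if $\eps=1$ and to $(Y,X)$ if $\eps=-1$. By (1), the first claim can be applied $k+1$ times, which gives the second.

(3) If $B_j(X,Y)\ne0$, then Lemma \ref{lem gap} and \eqref{eq comp} show that
\[B_l(X,Y)\supset\End(\ov Y)\circ B_j(X,Y)\circ\End(\ov X)\]
for $l\ge j+4$. So $t_S^+(X,Y)\le j+4$. Such a $j$ exists, because otherwise $t_S^-(X,Y)=-\infty$ by \eqref{eq dual}. Since $t_S^+(X,Y)>-\infty$, there is a least one, say $j_0$. By \eqref{eq dual}, $t_S^-(X,Y)=2-j_0$. Therefore $t_S^+(X,Y)+t_S^-(X,Y)\le6$. By (1), the exceptional $k$ are those with
\[1-c-t_S^-(X,Y)\le k\le c-1+t_S^+(X,Y).\]

(4) Suppose that $0\ne\varphi\in B_j(X,Y)$ with $j\le-2$. By Lemma \ref{lem gap}, $B_0(X,Y)$ contains $\varphi\circ\End(\ov X)$, which has dimension at least $a$. This contradicts $\hom(X,Y)<a$. In the same way $B_j(Y,X)=0$ for $j\le-2$. By \eqref{eq dual}, both $B_l(X,Y)$ and $B_l(Y,X)$ are full for $l\ge3$.
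\end{proof}

\subsection{Surgery}\label{sub surgery}
The next lemma recovers $S$ from two twisted objects. It also extends Lemma \ref{lem t}(2) to all rank functions, with an error term.

\begin{lem}\label{lem surgery}
Let $a=\dim\ov X$ and $b=\dim\ov Y$ be nonzero, and suppose that $t_S^\eps(X,Y)\le-1$. Then $S\in\langle X,Y\rangle$, and every rank function $\rho$ satisfies
\[\big|\rho(Y)-\rho(\tau^{-\eps}Y)-b\,\rho(S)\big|\le\frac{2b}{a}\,\rho(X).\]
\end{lem}
\begin{proof}
Suppose first that $\eps=1$, so that $B_{-1}(X,Y)$ is full. Put $X'=\ov{\tau^{-1}Y}\otimes X$ and $Y'=\ov X\otimes\tau^{-1}Y$. These are sums of $b$ shifts of $X$ and of $a$ shifts of $\tau^{-1}Y$. The graded spaces $\ov{X'}$ and $\ov{Y'}$ are isomorphic, and the graded map $\Hom^*(X',Y')\to\Hom_\Bbbk(\ov{X'},\ov{Y'})$ is onto. So there is $\psi\colon X'\to Y'$ with $\ov\psi$ invertible. Its cone $C$ satisfies $\ov C=0$, and hence $\tau C\cong C$.

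Let $C'$ be the cone of $\eta\psi\colon X'\to\tau Y'$. The octahedral axiom gives an exact triangle
\[C\to C'\to\ov{Y'}\otimes S[1]\to C[1].\]
The last map vanishes because $\ov C=0$. So $C'$ is the direct sum of $C$ and $ab$ shifts of $S$. Since $C'\in\langle X,Y\rangle$, we get $S\in\langle X,Y\rangle$. We also get
\begin{equation}\label{eq split}
\rho(C')=\rho(C)+ab\,\rho(S).
\end{equation}

The triangles $X'\to Y'\to C$ and $X'\to\tau Y'\to C'$ give
\[|\rho(C)-a\rho(\tau^{-1}Y)|\le b\rho(X),\qquad|\rho(C')-a\rho(Y)|\le b\rho(X).\]
Together with \eqref{eq split}, this proves the case $\eps=1$.

The triangles $\tau X'\to\tau Y'\to C$ and $X'\to\tau Y'\to C'$ give
\[|\rho(C)-b\rho(\tau X)|\le a\rho(Y),\qquad|\rho(C')-b\rho(X)|\le a\rho(Y).\]
Hence $|\rho(X)-\rho(\tau X)-a\rho(S)|\le\frac{2a}b\rho(Y)$. After exchanging the names $X$ and $Y$, this is the case $\eps=-1$.
\end{proof}

\subsection{Chains}
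The following notion is modeled on the forcing sequences of \cite{BBFS}.

\begin{definition}
A sequence $(A_i)$ of spherical objects is a \textbf{chain} if consecutive terms cross and $\min_\eps t^\eps_{A_i}(A_{i-1},A_{i+1})\le-5$ at every interior index $i$.
\end{definition}

The reverse of a chain is a chain.

\begin{lem}\label{lem chain}
Let $(A_i)$ be a chain and let $i<j$. Then $A_i$ crosses $A_j$, and $A_i$ and $A_{j-1}$ are $3$-close at $A_j$. If $j$ is interior, then $\hom(A_i,A_{j+1})\ge3\hom(A_i,A_j)$.
\end{lem}
\begin{proof}
We use induction on $j$. For $j=i+1$, the first two claims follow from the definition and Lemma \ref{lem gap}.

Suppose that they hold for an interior index $j$. By Lemma \ref{lem t}(1), $t^\eps_{A_j}(A_i,A_{j+1})\le-2$ for some $\eps$. Lemma \ref{lem t}(2) then gives $\hom(A_i,A_{j+1})\ge3\hom(A_i,A_j)\ge3$. So $A_i$ crosses $A_{j+1}$. Lemma \ref{lem t}(4), applied with $(S,X,Y)=(A_{j+1},A_i,A_j)$, shows that $A_i$ and $A_j$ are $3$-close at $A_{j+1}$.
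\end{proof}

\section{Proof of Theorem \ref{intro Fathi}}\label{sec criterion}
Theorem \ref{intro Fathi} follows from a criterion that involves a single twisting number.

\begin{thm}\label{thm criterion}
Let $\Phi\in\Aut'(\D)$, and let $S$ be a spherical object that crosses $\Phi S$. Suppose that the objects $\Phi^iS$, $i\in\Z$, split-generate $\D$, and that
\[t_S^\eps(\Phi^{-1}S,\Phi S)\le-13\]
for some $\eps=\pm1$. Then $\Phi$ is fully pseudo-Anosov.
\end{thm}

\subsection{Sketch of the proof of Theorem \ref{thm criterion}}
We use the following notation throughout the section:
\[S_i=\Phi^iS,\qquad\Psi=\tau_S^{-\eps}\Phi,\qquad r_k=\hom(S,\Psi^kS),\qquad x_m(E)=\hom(S,\Phi^mE).\]
Finitely many of the $S_i$ suffice to generate $G$. So there is $p$ such that any $p+1$ consecutive $S_i$ split-generate $\D$. By Lemma \ref{lem basic}(2), the same holds for the objects $\Psi^iS$. The hypotheses also hold for $\Phi^{-1}$, with the sign $-\eps$.

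The proof has five steps.
\begin{itemize}
\item Step 1: We compute the effect of replacing one factor $\Phi$ by $\Psi$, and prove (F3).
\item Step 2: We bound the growth of $\Psi$ and define $\lambda$.
\item Step 3: We solve a renewal equation for $x_m(E)$.
\item Step 4: We pass to arbitrary rank functions.
\item Step 5: We identify the exceptional rank functions and conclude.
\end{itemize}

\subsection{Step 1: removing one twist}

\begin{lem}\label{lem far}
Let $E\ne0$. There is $m_0\ge1$ such that, for all $m\ge m_0$, we have $x_m(E)>0$ and the objects $\Phi^mE$ and $S_1$ are $6$-close at $S$.
\end{lem}
\begin{proof}
The sequence $(S_i)_{i\in\Z}$ is a chain. By Lemma \ref{lem chain}, for $m\ge1$ the object $S_m$ crosses $S$ and is $3$-close to $S_1$ at $S$. Also $\hom(S_m,S)\to\infty$. So for all large $m$,
\[\hom(S_m,\Phi^mE)=x_0(E)<\hom(S_m,S).\]

Suppose that $x_m(E)>0$ for such an $m$. By Lemma \ref{lem t}(4), $\Phi^mE$ is $3$-close to $S_m$ at $S$, and hence $6$-close to $S_1$. It follows that $t_S^\eps(S_{-1},\Phi^mE)\le-7$. By Lemma \ref{lem t}(2), $x_{m+1}(E)=\hom(S_{-1},\Phi^mE)>0$.

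It remains to find one large $m$ with $x_m(E)>0$. We have $x_m(E)=\hom(S_{-m},E)$. Since $E\neq0$, this cannot vanish for $p+1$ consecutive values of $m$.
\end{proof}

\begin{proof}[Proof of \textup{(F3)}]
Apply Lemma \ref{lem far} to $(\Phi,E)$ and to $(\Phi^{-1},F)$. For all large $m$ and $m'$ we get
\[t_S^\eps(\Phi^{-m'}F,\Phi^mE)\le6-13+6=-1.\]
By Lemma \ref{lem surgery}, $S_{m'}\in\langle F,\Phi^{m+m'}E\rangle$. If $n=m+m'$ is large, this holds for $p+1$ consecutive values of $m'$. So $\langle F,\Phi^nE\rangle=\D$.
\end{proof}

\begin{lem}\label{lem remove}
Let $w$ be a product of $k\ge1$ factors, each equal to $\Phi$ or $\Psi$. Let $E\neq0$, and let $m\ge m_0$ with $m_0$ as in Lemma \ref{lem far}. Then
\begin{equation}\label{eq exact}
\hom(S,w\Phi^mE)=\hom(S,w\Psi\Phi^{m-1}E)+\hom(S,wS)\,x_m(E).
\end{equation}
Moreover, every rank function $\rho$ satisfies
\begin{equation}\label{eq approx}
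\big|\rho(w\Phi^mE)-\rho(w\Psi\Phi^{m-1}E)-\rho(wS)\,x_m(E)\big|\le6\cdot3^{-k}\rho(S)\,x_m(E).
\end{equation}
Finally, $r_1\ge1$ and $r_{k+1}\ge3r_k$ for all $k\ge1$.
\end{lem}
\begin{proof}
Write $w=g_1\cdots g_k$, and put $A_j=g_1\cdots g_jS$ for $0\le j\le k$. Up to shifts and an autoequivalence, three consecutive terms are $(S_{-1},S,\Phi S)$ or $(S_{-1},S,\Psi S)$. Since $t^\eps_S(S_{-1},\Psi S)\le-12$, the sequence $(A_j)$ is a chain. Lemma \ref{lem chain} for powers of $\Psi$ gives the claim about $r_k$.

Put $X=w^{-1}S$. By Lemma \ref{lem chain}, $X$ crosses $S$ and is $3$-close to $S_{-1}$ at $S$. Also $\hom(X,S)=\hom(S,wS)\ge3^{k-1}$. By Lemma \ref{lem far},
\[t_S^\eps(X,\Phi^mE)\le3-13+6<0.\]
Note that $\tau_S^{-\eps}\Phi^mE=\Psi\Phi^{m-1}E$. Now Lemma \ref{lem t}(2) gives \eqref{eq exact}. Lemma \ref{lem surgery} for the rank function $\rho\circ w$ gives \eqref{eq approx}, since $\rho(wX)=\rho(S)$.
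\end{proof}

\subsection{Step 2: the stretch factor}

\begin{lem}\label{lem Psi}
For each $E$ there is $C_E$ such that $\delta(\Psi^kE)\le C_E\,r_k$ for all $k\ge1$. The series $R(z)=\sum_{k\ge1}r_kz^k$ has radius of convergence $1/\theta$ with $3\le\theta<\infty$. There is a unique $\lambda>\theta$ with $R(1/\lambda)=1$.
\end{lem}
\begin{proof}
In this proof $C$ denotes constants that do not depend on $k$ or $l$. We have $r_{-k}=r_k$, and $r_k$ grows at least geometrically for $k\geq1$ by Lemma \ref{lem remove}. By \eqref{eq thick}, $\hom(G,\Psi^lS)\le C\sum_{i=0}^pr_{l-i}$. Since $\Psi\in\Aut'(\D)$, Lemma \ref{lem basic}(1) gives
\[\delta(\Psi^kS)\le\delta(S)+C\sum_{l=0}^{k-1}\sum_{i=0}^pr_{l-i}\le Cr_k.\]
By \eqref{eq thick} again, $\delta(\Psi^kE)\le C\sum_{i=0}^p\delta(\Psi^{k-i}S)\le C_Er_k$.

Next, two applications of \eqref{eq rho delta} give, for $k,l\ge1$,
\[r_{k+l}=\hom(\Psi^{-k}S,\Psi^lS)\le\delta(\Psi^lS)\,\delta(\Psi^kG)\hom(S,G)\le Cr_kr_l.\]
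By Fekete's lemma, $\theta=\lim r_k^{1/k}$ is finite and $Cr_k\ge\theta^k$ for all $k\geq1$. So $R(z)$ increases from $0$ to $\infty$ on $[0,1/\theta)$. The bound $\theta\ge3$ follows from Lemma \ref{lem remove}.
\end{proof}

\subsection{Step 3: the renewal equation}

\begin{lem}\label{lem renewal}
The limit $x(E)=\lim_{n\to\infty}\lambda^{-n}x_n(E)$ exists for every $E$. It defines a rank function that is positive on all nonzero objects.
\end{lem}
\begin{proof}
Let $E\ne0$. Write $x_n=x_n(E)$ and $E'=\Phi^{m_0-1}E$, and let $n\ge m_0$. Since $\tau_S$ fixes $S$ up to shift, $x_n=\hom(S,\Psi\Phi^{n-1}E)$. Apply \eqref{eq exact} with $w=\Psi^k$ and $m=n-k$, for $k=1,\dots,n-m_0$. We obtain
\[x_n=\sum_{k=1}^{n-m_0}r_k\,x_{n-k}+y_n,\qquad y_n=\hom(S,\Psi^{n-m_0+1}E').\]
Hence
\[\sum_{n\ge m_0}x_nz^n=\frac{y(z)}{1-R(z)},\qquad y(z)=\sum_{n\ge m_0}y_nz^n.\]

By Lemma \ref{lem Psi} and \eqref{eq rho delta}, both $y$ and $R$ are holomorphic for $|z|<1/\theta$. The coefficients of $R$ are nonnegative and $r_1>0$. So the only zero of $1-R$ in the disk $|z|\le1/\lambda$ is a simple zero at $1/\lambda$. Therefore
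\[\lambda^{-n}x_n\to\frac{\lambda\,y(1/\lambda)}{R'(1/\lambda)}.\]
This limit is positive, because $y_n\ge0$ and $y_{m_0}=x_{m_0}>0$. Finally, a pointwise limit of rank functions is a rank function.
\end{proof}

\subsection{Step 4: arbitrary rank functions}

\begin{lem}\label{lem rank}
For each rank function $\rho$ there is $c(\rho)\ge0$ such that
\[\lambda^{-n}\rho(\Phi^nE)\to c(\rho)\,x(E)\quad\text{for all }E.\]
For fixed $E$ the convergence is uniform in $\rho\in\PP(\D)$, and $c$ is continuous on $\PP(\D)$. If $c(\rho)=0$, then $\rho(S_3)\le\frac13\rho(S)$.
\end{lem}
\begin{proof}
By scaling we may assume that $\rho\in\PP(\D)$. Fix $l\ge1$ and $E\ne0$, and keep the notation of the previous proof. Add the estimates \eqref{eq approx} for $w=\Phi^l\Psi^k$ and $m=n-k$, where $0\le k\le n-m_0$. The sum telescopes to
\begin{multline}\label{eq sum}
\Big|\rho(\Phi^{l+n}E)-\sum_{k=0}^{n-m_0}\rho(\Phi^l\Psi^kS)\,x_{n-k}-\rho(\Phi^l\Psi^{n-m_0+1}E')\Big|\\
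\le6\rho(S)\sum_{k=0}^{n-m_0}3^{-l-k}x_{n-k}.
\end{multline}

By \eqref{eq rho delta} and Lemma \ref{lem Psi}, $\rho(\Phi^l\Psi^kX)\le\delta(\Phi^lG)\,C_Xr_k$ for every $X$ and every $k\ge1$. Since $\sum_kr_k\lambda^{-k}=1$, the series
\[c_l(\rho)=\sum_{k\ge0}\lambda^{-l-k}\rho(\Phi^l\Psi^kS)\]
converges uniformly in $\rho$. For the same reason, the term of \eqref{eq sum} that contains $E'$ is $o(\lambda^n)$ uniformly in $\rho$.

Divide \eqref{eq sum} by $\lambda^{l+n}$. Lemma \ref{lem renewal} and dominated convergence give
\begin{equation}\label{eq cl}
\big|\lambda^{-n}\rho(\Phi^nE)-c_l(\rho)x(E)\big|\le9(3\lambda)^{-l}\rho(S)\,x(E)+o(1)
\end{equation}
as $n\to\infty$. The term $o(1)$ depends on $l$ and $E$, but is uniform in $\rho$.

Compare \eqref{eq cl} for two values of $l$, and recall that $\rho(S)\le\delta(S)$. We see that $c_l(\rho)$ converges uniformly to a limit $c(\rho)$, with
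\[|c(\rho)-c_l(\rho)|\le9(3\lambda)^{-l}\rho(S).\]
Now \eqref{eq cl} gives the asserted uniform convergence. In particular, $c$ is a uniform limit of continuous functions.

If $c(\rho)=0$, then $\lambda^{-3}\rho(S_3)\le c_3(\rho)\le9(3\lambda)^{-3}\rho(S)$. This is the last claim.
\end{proof}

\subsection{Step 5: north--south dynamics}

\begin{proof}[End of the proof of Theorem \ref{thm criterion}]
Steps 1--4 for $\Phi^{-1}$ produce a number $\lambda'$, a rank function $x'$ and a functional $c'$. Since $\hom(S,\Phi^nS)=\hom(S,\Phi^{-n}S)$, Lemma \ref{lem renewal} shows that $\lambda'=\lambda$. Put
\[\mu^s=x,\qquad\mu^u=x'/x(S).\]

\emph{Proof of} (F1). Apply Lemma \ref{lem rank} to $\rho=\hom(-,F)$. We have $\rho(\Phi^nS)=\hom(S,\Phi^{-n}F)$, so $c(\rho)x(S)=x'(F)$. Thus $c(\rho)=\mu^u(F)$.

\emph{Proof of} (F2). By Lemma \ref{lem rank} and symmetry, it is enough to show that a nonzero $\rho$ with $c(\rho)=0$ is a multiple of $x'$. Each of the conditions $c(\rho)=0$ and $c'(\rho)=0$ is preserved when $\rho$ is replaced by $\rho\circ\Phi^i$.

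If a rank function $\rho$ satisfies both conditions, then Lemma \ref{lem rank} gives
\[\rho(S_{i+3})\le\tfrac13\rho(S_i)\quad\text{and}\quad\rho(S_i)\le\tfrac13\rho(S_{i+3})\]
for all $i$. So $\rho$ vanishes on every $S_i$, and $\rho=0$. By compactness there is $\kappa>0$ with $c+c'\ge\kappa$ on $\PP(\D)$.

Now let $\rho\ne0$ and $c(\rho)=0$. Put $\rho_n=(\rho\circ\Phi^n)/\rho(\Phi^nG)\in\PP(\D)$. Then $c(\rho_n)=0$, so $c'(\rho_n)\ge\kappa$. The uniform convergence in Lemma \ref{lem rank} for $\Phi^{-1}$ gives, for every $E$,
\[\frac{\rho(E)}{\rho(G)}=\frac{\lambda^{-n}\rho_n(\Phi^{-n}E)}{\lambda^{-n}\rho_n(\Phi^{-n}G)}=\frac{c'(\rho_n)x'(E)+o(1)}{c'(\rho_n)x'(G)+o(1)}\longrightarrow\frac{x'(E)}{x'(G)}.\]
So $\rho$ is a multiple of $x'$.

\emph{Proof of} (F4). By \eqref{eq rho delta} and Lemma \ref{lem basic}(1),
\[\frac{\hom(G,\Phi^nG)}{\hom(G,G)}\le\delta(\Phi^nG)\le1+C\sum_{k=0}^{n-1}\hom(G,\Phi^kG).\]
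By (F1), both bounds are comparable to $\lambda^n$. Condition (F3) was proved in Step 1.
\end{proof}

\begin{thm}\label{thm Fathi}
Let $g\in\Aut'(\D)$. Let $S$ be spherical with $\hom(S,gS)\ne0$ and $\langle g^iS:i\in\Z\rangle=\D$. Then $\tau_S^kg$ is fully pseudo-Anosov for all $k$ outside an interval of at most $31$ integers.
\end{thm}
\begin{proof}
We first note that $\D$ is not generated by one spherical object $A$. Otherwise some $P_i$ would cross $A$. Then $\hom(P_i,\tau_A^jP_i)$ would be bounded by \eqref{eq thick}, and unbounded by Lemma \ref{lem gap} and \eqref{eq incr}.

Hence $gS$ is not a shift of $S$, and both $gS$ and $g^{-1}S$ cross $S$. Put $\Phi=\tau_S^kg$. By Lemma \ref{lem basic}(2), the $\Phi^iS$ split-generate $\D$. The object $\Phi S=\tau_S^kgS$ crosses $S$, and $\Phi^{-1}S$ is a shift of $g^{-1}S$. By Lemma \ref{lem t}(3) with $c=13$, Theorem \ref{thm criterion} applies for all $k$ outside an interval of at most $31$ integers.
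\end{proof}

\section{Genericity}\label{sec generic}

\subsection{Blocks of twists}
The configuration is connected and $r\ge2$. So we can choose a sequence $A_0,A_1,\dots,A_{2L}$ in $\{P_1,\dots,P_r\}$ with the following properties:
\begin{itemize}
\item consecutive terms cross;
\item every $P_i$ occurs among $A_1,\dots,A_L$, and also among $A_{L+1},\dots,A_{2L}$.
\end{itemize}
A \emph{block} is a product
\[b=\tau_{A_0}^{j_0}\tau_{A_1}^{j_1}\cdots\tau_{A_{2L}}^{j_{2L}}.\]
The important feature of the next estimate is that it does not depend on $g$.

\begin{prop}\label{prop block}
Let $j_0,\dots,j_{2L}$ be independent and uniformly distributed on a set of $M$ integers. Then, for every $g\in\Aut'(\D)$, the product $bg$ is fully pseudo-Anosov with probability at least $1-(14L+31)/M$.
\end{prop}
\begin{proof}
Define spherical objects by $Y_{2L}=gA_0$ and $Y_{l-1}=\tau_{A_l}^{j_l}Y_l$ for $l=2L,\dots,1$. Call an index $l\ge1$ \emph{good} if $Y_l$ does not cross $A_l$, or if
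\[\min_\eps t^\eps_{A_l}(A_{l-1},Y_{l-1})\le-1.\]
The object $Y_l$ depends only on $j_{l+1},\dots,j_{2L}$. By Lemma \ref{lem t}(3) with $c=1$, the index $l$ fails to be good with probability at most $7/M$. Suppose from now on that all indices are good.

If $l\geq1$ and $Y_l$ crosses $A_l$, then
\begin{equation}\label{eq good}
Y_{l-1}\text{ crosses }A_{l-1}\quad\text{and}\quad A_l\in\langle A_{l-1},Y_{l-1}\rangle.
\end{equation}
Indeed, $\hom(A_{l-1},Y_{l-1})>0$ by Lemma \ref{lem t}(2). The two objects are not shifts of each other, since by Lemma \ref{lem gap} the twisting numbers of $A_{l-1}$ with itself around $A_l$ are nonnegative. The second assertion is Lemma \ref{lem surgery}.

Let $l_1$ be the largest index with $\hom(A_{l_1},Y_{2L})\ne0$. It exists and exceeds $L$, because $A_{L+1},\dots,A_{2L}$ split-generate $\D$. The twists with larger index fix $Y_{2L}$, so $Y_{l_1}\cong Y_{2L}$. Thus $Y_{l_1}$ either crosses $A_{l_1}$ or is a shift of it. In the first case $Y_{l_1-1}$ crosses $A_{l_1-1}$ by \eqref{eq good}. In the second case $Y_{l_1-1}$ is again a shift of $A_{l_1}$, so it also crosses $A_{l_1-1}$. By \eqref{eq good} and descending induction, $Y_l$ crosses $A_l$ for all $l\le L$.

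For $1\le l\le L$, the category $\langle A_{l-1},Y_{l-1}\rangle$ contains $A_l$ by \eqref{eq good}. It therefore contains $Y_l=\tau_{A_l}^{-j_l}Y_{l-1}$ as well. By ascending induction, $\langle A_0,Y_0\rangle$ contains $A_1,\dots,A_L$, and so equals $\D$.

Finally, $Y_0=hA_0$ for $h=\tau_{A_1}^{j_1}\cdots\tau_{A_{2L}}^{j_{2L}}g$. By Theorem \ref{thm Fathi}, $bg=\tau_{A_0}^{j_0}h$ is fully pseudo-Anosov for all but at most $31$ values of $j_0$. The total probability of failure is at most $(2L\cdot7+31)/M$.
\end{proof}

\subsection{Random walks}

\begin{thm}\label{thm generic}
Let $\Gamma\subset\Aut'(\D)$ be a countable subgroup that contains a nontrivial power of each $\tau_{P_i}$. Let $\nu$ be a probability measure whose support generates $\Gamma$ as a semigroup. Let $w_n$ be a product of $n$ independent $\nu$-distributed elements. Then
\[\lim_{n\to\infty}\operatorname{Prob}(w_n\text{ is fully pseudo-Anosov})=1.\]
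\end{thm}
\begin{proof}
Choose $q\ge1$ with $\tau_{P_i}^q\in\Gamma$ for all $i$. Write the identity as a product of $s\ge1$ elements of the support of $\nu$. Fix $M$, and let $\nu_M$ be the law of a block whose exponents are independent and uniform on $\{sq,2sq,\dots,Msq\}$.

Each of these finitely many blocks is a product of elements of the support of $\nu$, with the number of factors divisible by $s$. After padding with the identity, we may assume that this number is the same for all blocks, say $n_0$. Hence
\[\nu^{*n_0}=\alpha\,\nu_M+(1-\alpha)\,\nu'\]
for some $0<\alpha<1$ and some probability measure $\nu'$.

We can therefore sample $w_n$ as follows. Divide its factors into $\lfloor n/n_0\rfloor$ consecutive groups of size $n_0$ and a remainder. For each group independently, draw its product from $\nu_M$ with probability $\alpha$, and from $\nu'$ otherwise. The probability that no group is drawn from $\nu_M$ is $(1-\alpha)^{\lfloor n/n_0\rfloor}$.

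On the complementary event, condition on the position of the first group drawn from $\nu_M$ and on all factors outside that group. Then $w_n=ubv$, where $u$ and $v$ are fixed and $b$ has law $\nu_M$. The element $w_n$ is conjugate to $b(vu)$, and Definition \ref{def full} is invariant under conjugation. By Proposition \ref{prop block},
\[\operatorname{Prob}(w_n\text{ is not fully pseudo-Anosov})\le(1-\alpha)^{\lfloor n/n_0\rfloor}+\frac{14L+31}M.\]
Let $n\to\infty$, and then let $M\to\infty$.
\end{proof}

\begin{cor}\label{cor dichotomy}
Let $\Gamma\subset\Aut'(\D)$ be a countable subgroup that contains $\tau_S^q$ for some spherical $S$ and some $q\ne0$. Then exactly one of the following holds.
\begin{enumerate}
\item The group $\Gamma$ preserves a thick subcategory other than $0$ and $\D$.
\item The conclusion of Theorem \ref{thm generic} holds for every probability measure whose support generates $\Gamma$ as a semigroup.
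\end{enumerate}
\end{cor}
\begin{proof}
The two cases exclude each other by Proposition \ref{prop stab}. Suppose that (1) fails. Then the orbit $\Gamma S$ split-generates $\D$. So does a finite subset $\mathcal S$ of the orbit, and we may assume that no two of its members are shifts of each other. As noted in the proof of Theorem \ref{thm Fathi}, $\mathcal S$ has at least two elements.

If $\mathcal S$ were not connected, then $\D$ would be the direct sum of two nonzero, mutually orthogonal thick subcategories. Each $P_i$ is indecomposable, so it would lie in one of them. By connectedness all the $P_i$ would lie in the same one, which is impossible since they generate $\D$.

Thus $\mathcal S$ is a connected configuration. Since $\tau_{gS}^q=g\tau_S^qg^{-1}\in\Gamma$ for $g\in\Gamma$, Theorem \ref{thm generic} applies with $\mathcal S$ in place of $\{P_1,\dots,P_r\}$.
\end{proof}

\section{Examples}\label{sec examples}

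\subsection{Trees}
Let $T$ be a tree with at least one edge. Let $\D$ be the finite dimensional derived category of its $N$-Calabi--Yau Ginzburg algebra, with $N\ge3$ as in \cite{BL}. It is generated by spherical objects $S_v$ indexed by the vertices. For $v\neq w$, the number $\hom(S_v,S_w)$ is $1$ if $v$ and $w$ are adjacent and $0$ otherwise. So Theorem \ref{thm generic} applies to the group generated by the twists $\tau_v=\tau_{S_v}$. We also obtain explicit words, without Penner's condition on signs.

\begin{prop}
Let $v_0,v_1,\dots,v_L=v_0$ be a closed walk in $T$ that visits every vertex, and let $|k_l|\ge22$ for all $l$. Then $\Phi=\tau_{v_0}^{k_0}\cdots\tau_{v_{L-1}}^{k_{L-1}}$ is fully pseudo-Anosov.
\end{prop}
\begin{proof}
Put $A_l=\tau_{v_0}^{k_0}\cdots\tau_{v_{l-1}}^{k_{l-1}}S_{v_l}$ for $0\le l<L$. Extend this sequence by $A_{l+L}=\Phi A_l$, and extend $v_l$ and $k_l$ periodically. Up to shifts and an autoequivalence, $(A_{l-1},A_l,A_{l+1})$ is $(S_{v_{l-1}},S_{v_l},\tau_{v_l}^{k_l}S_{v_{l+1}})$.

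The objects $S_{v_{l-1}}$ and $S_{v_{l+1}}$ are equal or orthogonal. By Lemmas \ref{lem gap} and \ref{lem t}(4), they are $3$-close at $S_{v_l}$. Let $\eps_l$ be the sign of $k_l$. Then $t^{\eps_l}_{A_l}(A_{l-1},A_{l+1})\le-19$, so $(A_l)$ is a chain. By Lemma \ref{lem chain}, $t^{\eps_l}_{A_l}(A_i,A_j)\le-13$ for all $i<l<j$.

By Lemma \ref{lem surgery}, $\langle A_0,A_L\rangle$ contains $A_1,\dots,A_{L-1}$. By induction on $l$ it contains every $S_{v_l}$. So Theorem \ref{thm criterion} applies with $S=A_0$.
\end{proof}

More generally, Theorem \ref{thm generic} applies to the category split-generated by any connected configuration of at least two graded Lagrangian spheres in a Liouville manifold of dimension at least four. There (F1) gives the exact asymptotics of the ranks of Lagrangian Floer cohomology under a generic product of Dehn twists.

\subsection{K3 surfaces and Calabi--Yau manifolds}
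Let $X$ be a smooth complex projective variety of dimension $N\ge2$ with trivial canonical bundle and $H^i(\cO_X)=0$ for $0<i<N$. Let $\cO(1)$ be very ample. All line bundles are spherical, and $\cO,\cO(1),\dots,\cO(N)$ split-generate $D^b(X)$ by \cite[Theorem 4]{Orl}. They cross pairwise, and $D^b(X)$ is smooth. So Theorem \ref{thm generic} applies to every countable group of autoequivalences that contains $\tau_\cO$ and $-\otimes\cO(1)$.

For a quintic threefold, $\tau_\cO\circ(-\otimes\cO(-1))$ is weak pseudo-Anosov \cite{FFHKL}. With a higher power of the twist we obtain the following.

\begin{prop}
For every $X$ as above and every $k\ge14$, the autoequivalence $\Phi=\tau_\cO^k\circ(-\otimes\cO(-1))$ is fully pseudo-Anosov.
\end{prop}
\begin{proof}
Take $S=\cO$, and let $j\ge0$. By \eqref{eq twist} and Kodaira vanishing, $\tau_\cO^{-j}\cO(1)$ is an iterated extension of $\cO(1)$ and of copies of $\cO[i(N-1)]$ with $1\le i\le j$. So $\Hom^*(\cO(-1),\tau_\cO^{-j}\cO(1))$ lies in degrees at least $-j(N-1)$.

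On the other hand, $\ov{\cO(-1)}$ lies in degree $N$, and $\ov{\tau_\cO^{-j}\cO(1)}$ lies in degree $-j(N-1)$. A nonzero linear map between them has degree $-j(N-1)-N$. Hence $B_{-j}(\cO(-1),\cO(1))=0$ for all $j\ge0$.

By \eqref{eq dual}, $t_\cO^+(\cO(1),\cO(-1))\le1$. Therefore $t_\cO^+(\Phi^{-1}\cO,\Phi\cO)\le1-k\le-13$. The $\Phi^i\cO$ split-generate by Lemma \ref{lem basic}(2), so Theorem \ref{thm criterion} applies.
\end{proof}

\end{document}
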